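# Controlling Smart Matter Despite Long Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

A material with embedded sensors and actuators can hold itself in a configuration that would otherwise be unstable. Hogg and Huberman proposed hierarchies of averages as a compromise between local and global control of such materials, and estimated that control fails once its delay exceeds a limit proportional to the damping. We show that hierarchies can do much better. Given enough agents, which keep no memory and see only averages of delayed displacements, an elastic chain can be stabilized for any delay up to the time a wave takes to cross it. This holds however strong the instability and however weak the damping. Generic arrays in two or three dimensions can be stabilized for every delay. The memory needed for prediction is supplied by high-frequency modes of the material. For the chain, hierarchies come within constant factors of the best global control in the size of the control matrix, the exponent of the failure probability under imperfections, and the delay.

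## 1 Introduction

Smart matter contains so many sensors and actuators that no processor can follow them individually. Its control must be shared among agents, each with a partial and somewhat outdated view of the material. This raises the question of how much performance such a view costs.

Hogg and Huberman [1] studied this question for an unstable elastic chain. They compared local and global control with two organizations built on averages, the hierarchy and the multihierarchy. Using one least squares algorithm, numerical examples and random matrix estimates, they placed the hierarchies between the two extremes. For controls that have the lowest mode as an eigenvector, they also estimated that stability is lost at a delay $\Gamma/\lambda_1$. Here $\Gamma$ is the damping and $\lambda_1$ is the largest eigenvalue of the uncontrolled force matrix.

Later work showed that finitely many spatial averages suffice to stabilize dissipative systems when there is no delay [2,3], and that sparse organizations can win when delays grow with connectivity [4]. Arbitrarily long delays can be compensated by predictors [5,6], including in continuous media [7,8], but a predictor stores a history of the control. Feedback with several delays [9,10] also requires storage. For memoryless feedback through a single input, the critical delay has been studied numerically [11] and determined for plants with real roots [12]. Recently, a uniform delayed force was shown to damp a chosen mode of a neutrally stable string [13]. Static feedback was also shown to suffice for certain systems with an internal delay, provided the feedback itself is instantaneous [14]. We know of no earlier result in which memoryless linear feedback overcomes a fixed delay regardless of the growth rate of the instability.

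In this paper we keep the dynamics and organizations of [1] and change only the gains. For $N$ agents we prove the following.

1. *Delays.* For large $N$, both hierarchies stabilize a chain for every delay up to its wave crossing time. They stabilize a generic array in two or three dimensions for every delay. The norm of the control matrix, the decay rate, the transient growth and the number of averages per agent have bounds independent of $N$.
2. *Effort and imperfections.* On the chain, these controls have Frobenius norm of order one and fail under random errors with probability $e^{-\Theta(N^2)}$. Both orders are optimal even for global control, and local control attains neither.
3. *Comparison with global control.* If a bounded global control of the chain tolerates a delay $2\tau$, both hierarchies tolerate $\tau$.
4. *Finite arrays.* No control matrix tolerates a delay beyond $(\ln N+\ln\ln N+O(1))/p$, where $p$ is the growth rate of the instability.

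The construction follows up a question at the end of [1], namely whether the modes of the substrate can carry information for the agents. Here they act as a shift register.

## 2 Dynamics with Delayed Control

Consider a $D$-dimensional array of unit masses, pinned at its boundary, with $n$ agents on a side and $N=n^D$ in all. The displacements obey

$$\ddot u(t)+\Gamma\dot u(t)=A_nu(t)-Cu(t-\tau),\tag{1}$$

where $\Gamma,\tau>0$ and $C$ is a constant real matrix. The matrix $A_n$ combines a destabilizing force $fu$ with nearest neighbor springs.

As in [1], adding agents should not change the material. We therefore take the spring constant along axis $i$ to be $(n+1)^2/T_i^2$, so that $T_i$ is the time a long wave needs to cross along that axis. For the chain we write $T=T_1$. The eigenvectors of $A_n$ are products of sines, with eigenvalues

$$\lambda_k^{(n)}=f-\sum_i\frac{4(n+1)^2}{T_i^2}\sin^2\frac{\pi k_i}{2(n+1)}\ \le\ f-4\sum_i\frac{k_i^2}{T_i^2}.\tag{2}$$

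As $n\to\infty$ these tend to $\lambda_k=f-\pi^2\sum_i k_i^2/T_i^2$. The limits are the eigenvalues of $A=f+\sum_iT_i^{-2}\partial_i^2$ on $H=L^2([0,1]^D)$ with Dirichlet conditions. We denote the normalized modes of $A$ by $e_k$.

We assume that the largest eigenvalue $\lambda_1$ is positive and that the $\lambda_k$ are distinct. Distinctness always holds for the chain. In higher dimensions it holds whenever the $T_i^{-2}$ are rationally independent, and this is what we mean by a generic array.

Write

$$w=s^2+\Gamma s,\qquad z=e^{-s\tau},\qquad L_n(s)=w-A_n+zC.$$

The *roots* of (1) are the zeros of $\det L_n$. The system is stable when none lies in $\mathbb H=\{\operatorname{Re}s\ge0\}$. On $\mathbb H$, $w$ is real only for real $s$. Hence $w=\lambda_k$ has a solution in $\mathbb H$ only if $\lambda_k\ge0$, and then it has a single simple one, $s=p_k\ge0$.

Below, $c$ and $M$ denote positive constants independent of $N$, whose values may change from line to line. For large $|s|$ with $\operatorname{Re}s\ge-\Gamma/4$,

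$$\operatorname{dist}\big(w,(-\infty,f]\big)\ge c|s|.\tag{3}$$

Indeed, if $|\operatorname{Im}s|\ge|s|/2$ then $|\operatorname{Im}w|\ge\Gamma|s|/4$, and otherwise $\operatorname{Re}w\ge|s|^2/2$.

## 3 Organizations and Their Averages

An organization restricts the rows of $C$. We say that it *tolerates* the delay $\tau$ if, for all large $n$, it contains a matrix of operator norm at most $M$ for which all roots satisfy $\operatorname{Re}s\le-\gamma$, with $\gamma>0$ independent of $n$.

### 3.1 Global and Local

A global control may be any matrix. In a local control, each agent sees only itself and its nearest neighbors.

### 3.2 Hierarchy and Multihierarchy

Let $n=b^d$ with $b\ge2$. In the hierarchy, an agent receives at level $\ell$ the mean displacement of the $b$-adic block of side $b^{d-\ell}$ that contains it. In the multihierarchy, it receives the mean over the agents within $\lfloor b^{d-\ell}/2\rfloor$ sites along each axis. In both, the top level supplies the mean of the whole array, which we call level 0. Each agent applies a fixed linear combination of the averages it receives.

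In the continuum, level $\ell\ge1$ becomes an operator $\Pi_\ell$. It averages over a cube of side $b^{-\ell}$, which is either $b$-adic or centered on the agent and clipped at the boundary. Level 0 becomes $\Pi_0u=\langle1,u\rangle$.

These operators have bounded kernels and so are compact. Their norms are at most $2^D$, and $\Pi_\ell u\to u$ for continuous $u$, hence for all $u\in H$. The construction uses no other property of them, so it covers both organizations at once.

We call a finite sum $\sum_\ell v_\ell(x)\Pi_\ell$, with bounded real functions $v_\ell$, *admissible*. For a function $g$, the operator $g\Pi_0$ sends $u$ to $\langle 1,u\rangle g$.

## 4 Stabilizing an Elastic Array

We first design a control with memory, then express it through averages, and finally move its memory into the material.

### 4.1 Stability

A *law* is a polynomial $C(z)$ whose coefficients are bounded real operators on $H$. Its term in $z^j$ acts on displacements delayed by $j\tau$. The law is *stable* if

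$$L(s)=w-A+C(z)$$

is invertible for all $s\in\mathbb H$. Since $A$ has compact resolvent, injectivity is enough. Our goal is a stable law $zC$ with $C$ admissible.

Let $R=(w-A)^{-1}$. For large $|s|$, (3) gives $L^{-1}=R(I+C(z)R)^{-1}=O(1/|s|)$. Thus the inverses $L(s)^{-1}$ of a stable law, together with 0, form a norm-compact set of compact operators. This has three consequences.

First, $L+\mathcal E$ is invertible whenever $\|\mathcal EL^{-1}\|<1$. In particular, stability survives small changes of the coefficients in operator norm.

Second, strong convergence is uniform on compact sets, so

$$\sup_{s\in\mathbb H}\|(I-\Pi_\ell)L^{-1}\|\to0\qquad(\ell\to\infty).\tag{4}$$

Third, the overall mean responds weakly at high frequency:

$$a(s):=\|\Pi_0L^{-1}\|=o(1/|s|).\tag{5}$$

To see this, note that $a\le2\|\Pi_0R\|$ for large $|s|$, and that

$$|s|^2\|\Pi_0R\|^2=\sum_k\langle1,e_k\rangle^2\frac{|s|^2}{|w-\lambda_k|^2}.$$

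The sum tends to zero by (3) and dominated convergence.

### 4.2 Compensating the Delay

Call a finite sum

$$F(s)=1+\sum_k\frac{q_k(z)}{w-\lambda_k}\tag{6}$$

a *compensator* if the $q_k$ are real polynomials divisible by $z^2$, and $F$ has a pole at every $p_k$ and no zero in $\mathbb H$. We construct one when $D\ge2$, or when $D=1$ and $\tau\le T$.

**Completeness.** Put $\omega_k^2=-\lambda_k-\Gamma^2/4$ and $\varphi_k(t)=\sin(\omega_kt)/\omega_k$. These real functions span a dense subspace of $L^2(0,\tau)$, by a classical argument of nonharmonic Fourier analysis [15]. Suppose $\phi$ is orthogonal to all of them. Then

$$\Phi(\omega)=\int_0^\tau\phi(t)\frac{\sin\omega t}{\omega}\,dt$$

is even, entire and of exponential type, and it vanishes at each $\omega_k$.

For $D\ge2$, this gives at least $cr^2$ zeros in a disc of large radius $r$. Jensen's formula then forces $\Phi=0$.

For $D=1$, set $\omega^2=\kappa^2-f-\Gamma^2/4$. Then $\kappa\Phi/\sin T\kappa$ is entire in $\kappa$. Consider the circles $|\kappa|=(j+\frac12)\pi/T$. On them the denominator has modulus at least $ce^{T|\operatorname{Im}\kappa|}$. The numerator is $o(e^{\tau|\operatorname{Im}\kappa|})$, by the Riemann–Lebesgue lemma and $\omega=\kappa+O(1/\kappa)$. Since $\tau\le T$, the maximum principle gives $\Phi=0$.

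In both cases $\phi=0$.

**Filters made of modes.** Let $\mathcal A$ be the set of Laplace transforms of real integrable functions on $[0,\infty)$. With $\rho=e^{-\Gamma\tau/2}$, define

$$\psi_k(s)=\frac{1-2\rho z\cos\omega_k\tau+\rho^2z^2}{w-\lambda_k}.$$

Use $w-\lambda_k=(s+\Gamma/2)^2+\omega_k^2$ and $2\cos(\omega_k\tau)\varphi_k(t-\tau)=\varphi_k(t)+\varphi_k(t-2\tau)$. These show that $\psi_k$ is the transform of the function equal to

$$e^{-\Gamma t/2}\varphi_k\big(\min(t,2\tau-t)\big)$$

on $[0,2\tau]$ and zero afterwards. In particular, $\psi_k$ is entire.

Work in the norm $\int_0^\infty e^{-\Gamma t/2}|\cdot|\,dt$, and consider the closed span of the translates of $\varphi_k(\min(t,2\tau-t))1_{[0,2\tau]}$ by nonnegative multiples of $\tau$. For $\phi\in L^2(0,\tau)$, let $\phi^{(j)}$ be its copy on $[j\tau,(j+1)\tau]$, reversed in time when $j$ is odd. By completeness, the span contains $\phi^{(j)}+\phi^{(j+1)}$ for every $\phi$ and $j$.

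Alternating sums of these telescope, and $\phi^{(j)}\to0$ in our norm because $\Gamma>0$. So the span contains each $\phi^{(j)}$ and is the whole space. Consequently, *every member of $\mathcal A$ is a uniform limit on $\mathbb H$ of finite real combinations of the $z^j\psi_k$.*

**A target with no zeros.** As in the theory of stabilization by stable controllers [16], we look for an invertible numerator. Sums and products in this step run over the $k$ with $\lambda_k\ge0$. Let

$$B(s)=\prod_k\frac{s-p_k}{s+1},\qquad\beta(t)=\sum_k\frac{e^{-t}-e^{p_kt}}{t}.$$

For large $\operatorname{Re}s$, the transform of $\beta$ is $\log B$. Define

$$U(s)=\exp\int_0^{2\tau}\beta(t)e^{-st}dt,\qquad F_*=U/B.$$

On $\mathbb H$, $B$ and $1/U$ are bounded. Hence $|F_*|$ has a positive lower bound there, and $F_*$ has a simple pole at each $p_k$. Also $F_*=\exp(-\int_{2\tau}^\infty\beta e^{-st}dt)$ for large $\operatorname{Re}s$. Therefore the inverse transform of $F_*-1$ vanishes for $t<2\tau$.

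Expanding the exponential shows that $U-1$ is the transform of a function $y$ with $\int e^t|y|\,dt<\infty$. So $U/(s-p_k)$ is the transform of

$$U(p_k)e^{p_kt}-\int_t^\infty e^{p_k(t-t')}y(t')\,dt',$$

whose second term is integrable. Expanding $1/B$ in partial fractions, we find that the inverse transform of $F_*-1$ is a combination of the $e^{p_kt}$ plus an integrable function.

Shift this function by $2\tau$, and note that $1/(w-\lambda_k)$ is the transform of $(e^{p_kt}-e^{-(p_k+\Gamma)t})/(2p_k+\Gamma)$. We obtain

$$F_*=1+z^2\Big(\sum_k\frac{c_k}{w-\lambda_k}+G\Big),\qquad c_k\in\mathbb R,\quad G\in\mathcal A.$$

Now replace $G$ by a combination of the $z^j\psi_k$ that approximates it to within $\frac12\inf_{\mathbb H}|F_*|$. The result has the form (6), keeps the poles and has no zero in $\mathbb H$. It is a compensator.

### 4.3 Hidden Modes

We next turn any compensator into a stable law of the form

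$$C(z)=zV+\sum_{j=1}^mz^jg_j\Pi_0,\tag{7}$$

with $V$ admissible and the $g_j$ bounded and real. In such a law, only the overall mean needs to be remembered.

The obstacle is that many modes have zero mean. Call these *hidden* and the others *visible*. Let $H_1$ and $H_2$ be the closed spans of the visible and hidden modes, with projections $P_1$ and $P_2$. Following an idea from decentralized control [17], we expose the hidden modes by a preliminary feedback.

For a hidden $k$ occurring in (6), the function $y_k=(\lambda_k-A|_{H_1})^{-1}1$ is well defined because the eigenvalues are distinct. It is nonzero, and $e_k\ne0$ almost everywhere. There are finitely many such $k$, so some bounded real $v$ satisfies $\int vy_ke_k\ne0$ for all of them. For large $\ell$, the operator $V_0=v\Pi_\ell$ then satisfies

$$\theta_k:=\langle y_k,V_0e_k\rangle\ne0.$$

Let $W=P_1V_0P_2$. The operator $A-zW$ is block triangular, so its eigenvalues are the $\lambda_k$, each algebraically simple. For visible $k$ its eigenvector is $\xi_k=e_k$. For hidden $k$ it is

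$$\xi_k=e_k-z(\lambda_k-A|_{H_1})^{-1}We_k,\qquad\text{with}\quad\langle1,\xi_k\rangle=-z\theta_k.$$

Set

$$g(z)=\sum_k\frac{q_k(z)}{\langle1,\xi_k\rangle}\,\xi_k.$$

Because $z^2$ divides $q_k$, this is a polynomial in $z$ with no constant term.

The law $zW+g(z)\Pi_0$ is stable. To check this, suppose $(w-A+zW)u+\langle1,u\rangle g=0$ with $s\in\mathbb H$.

- If $w$ is not an eigenvalue, solving for $u$ and taking its mean gives $F(s)\langle1,u\rangle=0$. So $\langle1,u\rangle=0$, and then $u=0$.
- If $w=\lambda_k$, the spectral projection onto $\xi_k$ gives $q_k(z)\langle1,u\rangle=0$. Here $q_k(z)\ne0$ because $F$ has a pole. So $u$ has zero mean and is a multiple of $\xi_k$, whose mean is nonzero. Again $u=0$.

Although $W$ need not be admissible, a change of scale removes the difficulty. The operator $\Sigma=P_1+\epsilon^{-1}P_2$ commutes with $A$ and satisfies $\Pi_0\Sigma=\Pi_0$. Hence

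$$\Sigma^{-1}\big[\epsilon zV_0+(\Sigma g)\Pi_0\big]\Sigma=z\big(W+O(\epsilon)\big)+g\Pi_0.$$

The law in brackets is therefore stable for small $\epsilon$. Approximating the coefficients of $\Sigma g$ in $H$ by bounded functions preserves stability and gives (7).

### 4.4 The Material as Memory

Suppose (7) is stable with $m\ge2$, and write $g=g_m$. We now reduce $m$ by one. The agents will use the mean, delayed by $(m-1)\tau$, to drive a fast mode. Reading that mode back supplies the last delay $\tau$.

Take $e=e_k$ with $k=(2\nu,1,\dots,1)$ and $\nu$ large. Then $\langle1,e\rangle=0$ and $Ae=-\mu e$, with $\mu$ large and positive. For an admissible $S$ to be chosen below, consider

$$L'=L-z^mg\Pi_0-z^{m-1}\mu\,e\Pi_0+zS.$$

This comes from a law of the form (7) with $m-1$ in place of $m$. Put

$$r(s)=\frac{\mu}{w+\mu},\qquad Y=I+z^{m-1}r\,e\Pi_0.$$

The operator $Y$ preserves the domain of $A$, and it is invertible because $(e\Pi_0)^2=0$. Using $L'e=(w+\mu)e+z(V+S)e$, we get the exact identity

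$$L'Y=L+zS+z^m\big[r\,\big((V+S)e-g\big)+(r-1)g\big]\Pi_0.\tag{8}$$

So the new law is stable if each of the quantities

$$\|SL^{-1}\|,\qquad a\,|r|\,\|(V+S)e-g\|,\qquad a\,|r-1|\,\|g\|\tag{9}$$

is less than $1/3$ throughout $\mathbb H$.

As $\mu\to\infty$, $r\to1$ uniformly on bounded sets. For large $|s|$, (3) gives $|r-1|=|w|/|w+\mu|\le M|s|$ uniformly in $\mu$. This bound covers the resonance of the fast mode. With (5), it shows that the third quantity in (9) tends to zero uniformly on $\mathbb H$. It also shows that $a|r|\le M_1$ for all large $\mu$, where $M_1$ depends only on $L$.

To read the fast mode, each agent subtracts two of its averages:

$$S=\eta\,(\Pi_{\ell'}-\Pi_\ell),\qquad\eta=\frac{ge}{e^2+\delta},\qquad\|\eta\|_\infty\le\frac{\|g\|_\infty}{2\sqrt\delta}.$$

Then

$$(V+S)e-g=-\frac{\delta g}{e^2+\delta}+Ve-\eta\,\Pi_\ell e+\eta\,(\Pi_{\ell'}e-e).\tag{10}$$

We make each of these four terms smaller than $1/(12M_1)$ in norm, choosing the parameters in the following order.

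1. Choose $\delta$ small enough for the first term. The choice can be made independently of $\nu$, because the distribution of $|e|$ does not depend on $\nu$ and has no atom at zero.
2. Choose $\ell$ so that $\|SL^{-1}\|<1/3$ for all $\ell'\ge\ell$ and all $\nu$. This is possible by (4) and the bound on $\eta$.
3. Choose $\nu$ large enough for the second and third terms, and for the last quantity in (9). This is possible because $e\to0$ weakly while $V$ and $\Pi_\ell$ are compact.
4. Choose $\ell'$ large enough for the fourth term.

All three conditions in (9) now hold. After $m-1$ such reductions we have a stable law $zC$ with $C$ admissible.

### 4.5 Results

It remains to return to finitely many agents. Identify displacement vectors with step functions on the $N$ cells of the unit cube, and let $E_n$ be the orthogonal projection onto these functions. In $C=\sum_\ell v_\ell\Pi_\ell$, replace each $v_\ell$ by $E_nv_\ell$ and each $\Pi_\ell$ by the corresponding discrete average.

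The resulting matrix $C_n$ belongs to the organization. Each average used involves at least $cN$ agents, so the entries of $C_n$ are at most $M/N$ in magnitude. The kernels converge in $L^2$, so $C_n\to C$ in norm.

Each mode of $A_n$ converges to the corresponding mode of $A$, and (2) bounds the tails. Therefore

$$K_n=(f+1-A_n)^{-1}E_n\to K=(f+1-A)^{-1}$$

in norm. On step functions, $L_nK_n$ equals $I+(w-f-1+zC_n)K_n$. This operator converges in norm to $LK$, uniformly on bounded sets of $s$.

By (3) and continuity, $L$ is invertible on $\operatorname{Re}s\ge-\gamma$ for some $0<\gamma\le\Gamma/4$. Using the convergence for bounded $s$ and (3) for large $s$, we obtain for all large $n$

$$\|L_n(s)^{-1}\|\le\frac{M}{1+|s|}\qquad(\operatorname{Re}s\ge-\gamma).\tag{11}$$

A very weak instability can have $\Gamma/\lambda_1>T$, and a shorter argument covers the range $\tau<\Gamma/\lambda_1$. Choose $\lambda_1<g_0<\Gamma/\tau$. On $\mathbb H$, $w+g_0z$ is real only for real $s$, where it increases from $g_0$. So the law $zg_0I$ is stable. By (4), so is $zg_0\Pi_\ell$ for large $\ell$. We have proved the following.

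**Result 1.** *The hierarchy and the multihierarchy, with any $b\ge2$, tolerate every delay $\tau>0$ in a generic array with $D\ge2$. In a chain they tolerate every $\tau\le T$ and every $\tau<\Gamma/\lambda_1$. The matrices use a number of levels independent of $N$, have entries $O(1/N)$ and Frobenius norm $O(1)$, and satisfy (11).*

For example, the chain in [1] with eight agents, unit springs, $f=0.8$ and $\Gamma=0.1$ was found there to be uncontrollable beyond $\tau=0.147$. That material has $T=9$. With enough agents it tolerates delays about sixty times longer, and the bound $T$ is unchanged if $f$ is raised or $\Gamma$ is lowered.

## 5 Control Effort and Imperfections

We now specialize to the chain. As in the numerical comparison of [1], each entry $C_{mm'}$ is multiplied by $1+\epsilon_{mm'}$, with independent errors of mean zero and variance $\sigma^2$. We take the errors to be Gaussian. Constants in this section do not depend on $\sigma$.

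Let $X$ be the error matrix, with entries $C_{mm'}\epsilon_{mm'}$, and let a tilde denote entries in the basis of modes. The components of the normalized discrete modes are at most $\sqrt{2/N}$ in magnitude. Hence each $\tilde X_{jk}$ is a centered Gaussian with variance at most

$$\sigma_*^2=4\sigma^2\|C\|_F^2/N^2.\tag{12}$$

### 5.1 Limits for Any Organization

Fix a real $s_0>0$ with $\lambda_2<w(s_0)<\lambda_1$. For large $N$, exactly one of the numbers $w(s_0)-\lambda_k^{(n)}$ is negative, and the $k$th has magnitude at least $ck^2$. Define

$$\|C\|_*^2=\sum_{j,k}\frac{\tilde C_{jk}^2}{j^2k^2}.$$

If $\|C\|_*$ is below a fixed $\delta_0>0$, then $w(s_0)-A_n+tC$ is invertible for $0\le t\le1$. Its determinant therefore stays negative. Since $\det L_n(s)>0$ for large real $s$, there is a positive root, whatever the delay.

Suppose $C$ has $J$ nonzero entries. By Cauchy–Schwarz, $|\tilde C_{jk}|\le2\sqrt J\,\|C\|_F/N$. Stability therefore requires $\|C\|_F\ge cN/\sqrt J$.

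Next suppose $\sigma\|C\|_F\le c_0N$, for a small constant $c_0$. Write the errors as $\sigma\xi$, with $\xi$ standard Gaussian in $\mathbb R^J$. Let $\mathcal S$ be the symmetric set of $\xi$ for which $\|X\|_*<\delta_0$. By (12) and Markov's inequality, $\mathcal S$ has probability at least $1/2$.

The actual control matrix is $X$ evaluated at $\xi+h$, where $h=\sigma^{-1}(1,\dots,1)$. It is unstable when $\xi+h\in\mathcal S$. By the symmetry of $\mathcal S$,

$$\Pr(\xi+h\in\mathcal S)=e^{-|h|^2/2}\,\mathbb E\big[1_{\mathcal S}(\xi)\cosh\langle h,\xi\rangle\big]\ge\tfrac12e^{-J/2\sigma^2}.$$

### 5.2 Hierarchies and Multihierarchies

Now take a matrix from Result 1 and let $s\in\mathbb H$. Put $d_k=1+|w-\lambda_k^{(n)}|$. In the basis of modes, let $\Delta$ be diagonal with entries $d_k^{1/2}$. Let $Q$ be diagonal with entries of modulus $d_k$ and the phases of $w-\lambda_k^{(n)}$. Then $Z=L_n-Q$ is uniformly bounded, and

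$$L_n^{-1}=Q^{-1}-Q^{-1}ZQ^{-1}+Q^{-1}ZL_n^{-1}ZQ^{-1}.$$

With (11), this gives $\|\Delta L_n^{-1}\Delta\|\le M$. So the imperfect system is stable provided

$$\sup_{s\in\mathbb H}\ \sum_{j,k}\frac{\tilde X_{jk}^2}{d_jd_k}<M^{-2}.\tag{13}$$

Two estimates control the denominators. First, $d_j\ge cj$. For small $j$ this is trivial. For large $j$ it follows from (2) if $|w|\le|\lambda_j^{(n)}|/2$. Otherwise $|s|\ge cj$, and it follows from (3).

Second, $\sin^2x-\sin^2y\ge\sin^2(x-y)$ for $0\le y\le x\le\pi/2$. This gives

$$d_j+d_k\ge|\lambda_j^{(n)}-\lambda_k^{(n)}|\ge4(j-k)^2/T^2.$$

Thus, for $j\le k$ and every $s\in\mathbb H$,

$$\frac1{d_jd_k}\le a_{jk}=a_{kj}:=\frac{M}{j\,\big(j+(k-j)^2\big)}.$$

The sum over $k\ge j$ is $O(j^{-3/2})$, so $a_*=\sum_{j,k\ge1}a_{jk}$ is finite.

The left side of (13) is at most $\Xi=\sum a_{jk}\tilde X_{jk}^2$. By Jensen's inequality and (12),

$$\mathbb E\exp\big(\Xi/4a_*\sigma_*^2\big)\le\max_{j,k}\mathbb E\exp\big(\tilde X_{jk}^2/4\sigma_*^2\big)\le\sqrt2.$$

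Markov's inequality and the bound $\|C_n\|_F\le M$ complete the proof of the following.

**Result 2.** *Consider a chain with $N$ large. Any stabilizing matrix with $J$ nonzero entries has $\|C\|_F\ge cN/\sqrt J$. Any matrix with $J$ nonzero entries and $\sigma\|C\|_F\le c_0N$ is unstable under the errors with probability at least $\frac12e^{-J/2\sigma^2}$. The controls of Result 1 are unstable with probability at most $\sqrt2\,e^{-cN^2/\sigma^2}$.*

For fixed $\sigma$, the condition $\sigma\|C\|_F\le c_0N$ eventually holds for any control of bounded operator norm. The organizations then compare as follows.

| Organization | Frobenius norm | Failure probability |
|---|---|---|
| Local, any gains | $\ge c\sqrt N$ | $\ge\frac12e^{-3N/2\sigma^2}$ |
| Global, any gains | $\ge c$ | $\ge\frac12e^{-N^2/2\sigma^2}$ |
| Either hierarchy, our gains | $\le M$ | $\le\sqrt2\,e^{-cN^2/\sigma^2}$ |

Errors attached to individual sensors or actuators correlate the entries that share a row or column. The entries of $C_n$ are $O(1/N)$, so the variance in (12) then becomes $O(\sigma^2/N)$. Markov's inequality for $\Xi$ gives a failure probability $O(\sigma^2/N)$, with no Gaussian assumption.

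## 6 Limits on the Delay

### 6.1 Comparison with Global Control

Suppose global matrices $C_n$ tolerate the delay $2\tau$ on the chain. In the basis of modes, a subsequence converges entrywise to a bounded operator $C$. Let $R_n=(w-A_n)^{-1}$, let $P^{[m]}$ project onto the first $m$ modes, and put

$$F_n=\det(I+z^2C_nR_n),\qquad F^{[m]}=\det(I+z^2CRP^{[m]}).$$

By (2), $\sum_{k>m}|w-\lambda_k^{(n)}|^{-1}\to0$ as $m\to\infty$, uniformly in $n$ and locally uniformly in $s$. We use the trace norm inequality [18]

$$|\det(I+X)-\det(I+Y)|\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.$$

It shows that both $F_n$ and $F^{[m]}$ converge to $F_\infty=\det(I+z^2CR)$, locally uniformly away from the poles.

Multiply $F_n$ by the product of $w-\lambda_k^{(n)}$ over the $k$ with $\lambda_k\ge0$. Multiply $F^{[m]}$ and $F_\infty$ by the corresponding product of $w-\lambda_k$. On some fixed half-plane $\operatorname{Re}s>-\gamma'$, the resulting functions are analytic for large $n$. The convergence extends across the former poles by the maximum principle.

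The products formed from $F_n$ have no zeros there, by hypothesis. Their limit is not identically zero, since $F_\infty\to1$ as $s\to+\infty$. By Hurwitz's theorem, the limit has no zeros either.

For large $m$, the product formed from $F^{[m]}$ therefore has no zeros in a given bounded part of $\mathbb H$. It has none for large $|s|$, where $\|CR\|<1$ by (3). Expanding $F^{[m]}$ in principal minors and then in partial fractions puts it in the form (6), with each $q_k$ divisible by $z^2$. So $F^{[m]}$ is a compensator, and Sections 4.3–5 apply.

**Result 3.** *If the global organization tolerates a delay $2\tau$ on the chain, both hierarchies tolerate $\tau$, with all the bounds of Results 1 and 2.*

### 6.2 Finite Arrays

A long delay requires many agents. To see this, let $A_n$ be any real symmetric $N\times N$ matrix, and let $p>0$ be the largest root of the uncontrolled system. Suppose (1) is stable for some real $C$, and write $\chi=\det L_n$.

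The function $z^N\chi(-s)/\chi(s)$ is bounded and analytic on $\mathbb H$, with modulus one on the imaginary axis. Its modulus is therefore at most one on $\mathbb H$. Differentiating it normal to the axis gives

$$2\operatorname{Re}\frac{\chi'}{\chi}(i\omega)\ge-N\tau.\tag{14}$$

Since $\chi'/\chi$ is analytic and $O(1/|s|)$ on $\mathbb H$, it is the Laplace transform of a real square integrable function $\kappa(t)$. For large $\operatorname{Re}s$, it differs from its uncontrolled value by $z\,O(|s|^{-2})$. Hence, for $0<t<\tau$, we have $\kappa(t)=\sum_qe^{qt}$, where $q$ runs over the $2N$ uncontrolled roots.

Assume $p\tau\ge2$, put $h=1/p$, and let $\phi=1_{[0,h]}-1_{[\tau-h,\tau]}$. By Plancherel's theorem and (14),

$$\iint\kappa(|t-t'|)\,\phi(t)\phi(t')\,dt\,dt'\ge-2hN\tau.$$

Each root with $\operatorname{Re}q\le0$ contributes at most $4h^2$ to the left side. The remaining roots are real. By Jensen's inequality, each of them contributes at most $2h^2(e^{qh}-e^{q(\tau-h)})$, which is nonpositive. Keeping this bound for $q=p$ gives

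$$-2hN\tau\le8Nh^2+2h^2(e-e^{p\tau-1}).$$

Rearranging yields the inequality below, which is trivial when $p\tau<2$.

**Result 4.** *Stability of (1), with any control matrix, requires*

$$e^{p\tau-1}\le N(p\tau+4)+e.$$

*In particular, $p\tau\le\ln N+\ln\ln N+O(1)$.*

## 7 Transient Growth

Hogg and Huberman warned that an asymmetric control can be stable and still amplify disturbances greatly. Our matrices are generally asymmetric, but (11) keeps the amplification from growing with $N$.

Let $u$ solve (1), and let $u_*=\|\dot u(0)\|+\sup_{[-\tau,0]}\|u\|$. Let $v$ have the same initial data and solve

$$\ddot v+\Gamma\dot v=(A_n-f-\Gamma^2)v.$$

All modes of this equation are underdamped, so $\|v(t)\|\le Me^{-\Gamma t/2}u_*$.

The difference $y=u-v$ solves (1) with zero initial data and the forcing $(f+\Gamma^2)v(t)-C_nv(t-\tau)$. By (11) and Plancherel's theorem, both $e^{\gamma t}y$ and $e^{\gamma t}\dot y$ have $L^2$ norm at most $Mu_*$. It follows that

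$$\|u(t)\|\le Me^{-\gamma t}u_*,$$

with $M$ and $\gamma$ independent of $N$.

## 8 Discussion

We have shown that a hierarchy of plain averages matches global control of an unstable chain, up to constant factors, in effort, reliability and delay. The multihierarchy does the same, so any advantage it has in these measures lies in the constants. The limit $\Gamma/\lambda_1$ comes from controlling the lowest mode in isolation. Once the control couples modes, the stable ones can do the work of a predictor.

These results have limitations. They establish the existence of controls, and we have not estimated the constants, which may be very large when $p\tau$ is large. Result 4 shows that the required number of agents grows at least exponentially with $p\tau$. The construction also assumes linear dynamics, uniform damping and one known delay shared by all agents. We do not claim that a single matrix works for all shorter delays, a different requirement that has its own limits [19].

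Several questions remain open. We do not know whether every delay can be tolerated on a chain, or whether the factor of two in Result 3 is needed. Symmetric sheets and solids have repeated eigenvalues, which our argument does not cover. Finally, it would be useful to know whether the logarithmic ceiling of Result 4 can be attained, since that would fix how many agents a given delay costs.
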